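\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\def\bR{\mathbf{R}}
\def\bE{\mathbf{E}}
\def\bF{\mathbf{F}}
\def\Var{\mathrm{Var}}
\def\Prob{\mathrm{Prob}}
\def\Erf{\mathrm{Erf}}
\def\Price{\mathrm{Price}}
\def\NP{\mathrm{NP}}
\def\RP{\mathrm{RP}}
\def\T{{\cal T}}
\def\F{{\cal F}}
\def\N{{\cal N}}
\def\qed{\hfill$\Box$}

\title{Optimality of Euclidean Separation among Polynomial-Time Tests}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We ask how close to minimax a polynomial-time test of two convex hypotheses can be.
Observations have independent coordinates, and the signal may vary within its hypothesis from
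one observation to the next. We prove that, unless $\NP=\RP$, no polynomial-time test comes within
a factor less than $BJ$ of the minimax number of observations on all pairs of polytopes. Here $J$
is the Fisher information and $B$ is the Barankin bound of one coordinate. For Student, stable and
Laplace noise, $B$ is the variance, and the test based on Euclidean separation attains the factor
$BJ$ whenever it is finite. Thus the exact threshold is $2$ for Laplace noise, and it is infinite
for Cauchy noise. It is also infinite for convex hypotheses on logits or on Poisson log-intensities.
\end{abstract}

\section{Introduction}
Our point of departure is a classical fact about Gaussian noise \cite{Che,Bur}.
\begin{quotation}
\noindent Suppose we observe $\omega=x+\xi$ with $\xi\sim\N(0,I_n)$, and must tell which of two
disjoint convex compact sets contains $x$. Find the closest points of the two sets, and check on
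which side of the hyperplane bisecting them $\omega$ falls. No test has a smaller worst-case error
probability. In particular, a minimax test can be computed by convex programming.
\end{quotation}
Much work has gone into carrying this fact beyond the Gaussian case. Goldenshluger, Juditsky and
Nemirovski \cite{GJN} built tests by convex optimization for ``good'' observation schemes, namely
the Gaussian, Poisson and discrete ones. These tests need at most a constant multiple of the minimax
number of observations; see also \cite{Dal,JN16,JN18}, and \cite{Don,PW} for the parallel theory of
linear functionals. Guigues, Juditsky and Nemirovski \cite{GuJN} turned to heavy tails. They showed
that Euclidean separation remains exactly minimax for one observation with spherically symmetric
unimodal noise, for instance multivariate Student noise.

These results leave a basic question open: \emph{does convexity of the hypotheses by itself make
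near-optimal testing tractable?} The simplest case they do not cover is noise with
\emph{independent} heavy-tailed coordinates. Euclidean separation is not optimal there, and one would
expect a more careful algorithm to close the gap. We show that in the worst case no algorithm even
narrows it.
\begin{quotation}
\noindent Let the noise have independent Student, symmetric stable or Laplace coordinates, with
variance $\Var(p)\le\infty$ and Fisher information $J$. Unless $\NP=\RP$, the best factor by which a
polynomial-time test can be guaranteed to approach the minimax number of observations is exactly
$\Var(p)\,J$. When this factor is finite, Euclidean separation attains it.
\end{quotation}
Observations here are semi-stationary in the sense of \cite{GuJN}; the definitions are in Section
\ref{sec:goal}. The lower bound is a special case of Theorem \ref{th:main}, which applies to general
one-parameter observation schemes. That theorem also explains why the good schemes are
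parameterized by their means.

We know of no earlier computational lower bound for testing two convex hypotheses. Recent work on
constrained testing \cite{APV,BCG,LN} concerns non-convex alternatives, and the moment-free algorithms
of \cite{NST} estimate an unconstrained location. Most known gaps between statistical and
computational performance rest on average-case conjectures \cite{BR} or on restricted models of
computation \cite{DKRS}. The closest result in spirit is that of Zhang, Wainwright and Jordan
\cite{ZWJ}, who derived a gap for sparse regression from a worst-case assumption; there the
constraint is non-convex. Our statement that a simple method has the optimal approximation ratio is
modelled on \cite{Has,Rag}. The proof borrows the use of projection games to make sparsity hard to
detect \cite{ABSS}, Shamir's secret sharing \cite{Sha}, the isolation lemma \cite{VV}, and the second
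moment method for mixtures \cite{IS}. The new element is a pair of polytopes that is testable at the
Cram\'er--Rao bound, while an efficient test is held to the Barankin bound.

Section \ref{sec:basic} states the general lower bound, and Section \ref{sec:hard} builds the hard
hypotheses. Section \ref{sec:appl} treats additive noise and exponential families. Proofs are collected
in the appendix.

\section{Basic theory}\label{sec:basic}
\subsection{Situation and goal}\label{sec:goal}
\paragraph{Observations.} An \emph{observation scheme} is a family $P=\{P_a:a\in I\}$ of distributions
on a Euclidean space, where $I$ is an open interval containing $0$. An observation of a signal
$x\in I^n$ is $\omega=(\omega_1,\dots,\omega_n)$ with independent $\omega_i\sim P_{x_i}$. The main
example is the \emph{location scheme} $\omega=x+\xi$, in which the $\xi_i$ are i.i.d.\ with density $p$.

\paragraph{Hypotheses and risk.} Given convex sets $X_1,X_2\subset I^n$, we receive independent
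observations $\omega^1,\dots,\omega^K$ of signals $x^1,\dots,x^K$. Hypothesis $H_\chi$, $\chi=1,2$, says
that all these signals lie in $X_\chi$. The signals need not be equal. The \emph{risk} of a possibly
randomized test is its probability of error, maximized over $\chi$ and over the signals allowed by
$H_\chi$. We fix $\epsilon\in(0,1/2)$ throughout. The pair $(X_1,X_2)$ is \emph{$K$-testable} if some
test, however expensive, has risk at most $\epsilon$. We put
$\Erf(s)=(2\pi)^{-1/2}\int_s^\infty e^{-t^2/2}dt$ and define $z_\epsilon>0$ by $\Erf(z_\epsilon)=\epsilon$.

\paragraph{Procedures.} A \emph{polytope} is a nonempty bounded set $\{x:\exists y:\ Ax+A'y\le b\}$,
presented by rational data $A,A',b$. A \emph{procedure} is a randomized algorithm that receives two
polytopes and the observations, and outputs $1$ or $2$. It runs in time polynomial in the size of the
data and the number of observations, and may read as many digits of the observations as this allows.
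It may depend arbitrarily on the scheme and on $\epsilon$.

\begin{definition}
A procedure is \underline{$C$-optimal} if there is $K_0$ with the following property. For all $n$, all
$K\ge K_0$ and all $K$-testable pairs of polytopes in $I^n$, its risk with $\lceil CK\rceil$ observations
is at most $\epsilon$. We denote by $\Price(P)$ the infimum of those $C$ for which a $C$-optimal procedure
exists, with $\inf\emptyset=+\infty$.
\end{definition}

\paragraph{Our goal} is to compute $\Price(P)$.

\subsection{Regular observation schemes}
For a bounded Borel function $f$ put $\bar f(a)=\int f\,dP_a$. Let $\F$ be the set of those $f$ for which
$\bar f$ is twice continuously differentiable on $I$. We write $\|\cdot\|$ for the norm of $L^2(P_0)$.

\begin{definition}
{\bf A.} A scheme is \underline{regular} if the densities $\ell_a=dP_a/dP_0$ exist, the map
$a\mapsto\ell_a$ is continuous from $I$ to $L^2(P_0)$, and some $g\in\F$ has $\bar g''(0)\ne0$.

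{\bf B.} A scheme is \underline{samplable} if, for each fixed rational $a$, the first $b$ digits of a draw
from $P_a$ can be simulated within total variation $1/b$ in time polynomial in $b$.
\end{definition}
For a probability measure $\nu$ on $I$, let $m(\nu)$ be its mean and let $\ell_\nu=\int\ell_a\,\nu(da)$. Put
\begin{equation}\label{JB}
J(P)=\sup_{f\in\F,\ \Var_{P_0}f>0}\frac{\bar f'(0)^2}{\Var_{P_0}f},\qquad
B(P)=\sup_{\nu_1,\nu_2}\frac{(m(\nu_1)-m(\nu_2))^2}{\|\ell_{\nu_1}-\ell_{\nu_2}\|^2},
\end{equation}
where $\nu_1,\nu_2$ are finitely supported and $0/0=0$.

The quantity $J(P)$ is the Fisher information. For a location scheme it equals $\int(p')^2/p$, and it is
infinite if $p$ is not absolutely continuous \cite[Theorem 4.2]{Hub}. The quantity $B(P)$ is Barankin's
bound \cite{Bar}:
\begin{equation}\label{bar}
B(P)=\min\Big\{\|T\|^2:\ T\in L^2(P_0),\ \int T\,dP_a=a\ \ \forall a\in I\Big\},\qquad\min\emptyset=+\infty.
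\end{equation}
Indeed, ``$\le$'' is the Cauchy--Schwarz inequality. Conversely, if $B(P)<\infty$, then
$\sum_ic_i\ell_{a_i}\mapsto\sum_ic_ia_i$ is a linear functional of norm $\sqrt{B(P)}$ on the combinations
with $\sum_ic_i=0$. Its Riesz representative has zero $P_0$-mean and is a feasible $T$.

\subsection{The computational barrier}
We allow the procedure and its benchmark to work in different schemes. This covers comparisons of sample
sizes and of noise levels at once.

\begin{theorem}\label{th:main}
Let $P$ and $Q$ be regular schemes on the same interval, with $P$ samplable. Let $K,K'$ be positive integers
such that
\begin{equation}\label{cond}
K'<K\,J(Q)\,B(P).
\end{equation}
Suppose that a procedure using $K'$ observations of scheme $P$ has risk at most $\epsilon$ on every pair of
polytopes that is $K$-testable in scheme $Q$. Then $\NP=\RP$.
\end{theorem}
The proof occupies Section \ref{sec:hard} and Sections \ref{pf:test}--\ref{pf:main}. Taking $Q=P$ and $K$
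large gives the following.

\begin{corollary}\label{cor:price}
If $\NP\ne\RP$, then $\Price(P)\ge B(P)J(P)$ for every regular samplable scheme.
\end{corollary}

\section{Hard pairs of hypotheses}\label{sec:hard}
The idea is as follows. A signal with many tiny entries can be tested at the rate given by the Fisher
information. A signal with the same sum, concentrated in a few randomly placed spikes, can be tested only at
the rate given by the Barankin bound. We build each of the two polytopes from a Boolean formula, so that it
contains fully spiky signals if the formula is satisfiable, and only nearly flat ones otherwise. When just one
formula is satisfiable, spikes in the data give away the true hypothesis, but only to someone who knows which
formula that is.

\subsection{Two facts from complexity theory}
\paragraph{Projection games \cite{ALMSS,Raz}.} For every $\eta\in(0,1)$ there are an alphabet $\Sigma$, of
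size polynomial in $1/\eta$, and an algorithm with the following properties. Given a Boolean formula $\varphi$
of size $\mathsf m$, it builds in time $\mathsf m^{O(\log(2/\eta))}$ a bipartite graph whose left vertices all
have the same positive degree, and a map $\pi_e:\Sigma\to\Sigma$ for each edge $e$. A labelling of the vertices
\emph{satisfies} $e$ if $\pi_e$ sends the left label to the right one. If $\varphi$ is satisfiable, some labelling
satisfies all edges. Otherwise, no labelling satisfies more than a fraction $\eta$ of them.

Denote the left vertices by $u=1,\dots,V$. By taking disjoint copies, we may replace $V$ with any of its
multiples. Let $W(\varphi)$ be the set of assignments of probability vectors $w_u$ on $\Sigma$ to all vertices,
such that $w_{u'}$ is the image of $w_u$ under $\pi_e$ for every edge $e=(u,u')$. These are linear constraints.
If $\varphi$ is satisfiable, $W(\varphi)$ contains an assignment of point masses. On the other hand,
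\begin{equation}\label{sound}
\varphi\hbox{ unsatisfiable},\ w\in W(\varphi)\quad\Rightarrow\quad\sum_{u=1}^V\|w_u\|_2^2\le\eta V.
\end{equation}
To see this, draw the labels independently from $w$. An edge $e=(u,u')$ is then satisfied with probability
$\sum_\sigma w_u(\sigma)w_{u'}(\pi_e(\sigma))\ge\|w_u\|_2^2$.

\paragraph{Isolation \cite{VV}.} A randomized polynomial-time algorithm turns a formula $\varphi$ into a list of
formulas. If $\varphi$ is unsatisfiable, so are all of them. Otherwise, with probability at least $1/2$, one of
them has exactly one satisfying assignment.

\subsection{Building the hypotheses}\label{sec:build}
We work under the premise of Theorem \ref{th:main}. In this section and in Section \ref{pf:test}, bars denote
expectations in scheme $Q$, while $\ell_a$ and $\|\cdot\|$ refer to scheme $P$.

\paragraph{Constants.} The following choices do not depend on the formulas.
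\begin{enumerate}
\item By (\ref{JB}) and (\ref{cond}), there are $f\in\F$ with $\bar f(0)=0$, $\bar f'(0)=1$ and
$v:=\Var_{Q_0}f>0$, and finitely supported $\nu_1,\nu_2$, such that $K'r^2<K\Delta^2/v$. Here
\[
m_\chi=m(\nu_\chi),\qquad\Delta=m_1-m_2>0,\qquad r=\|\ell_{\nu_1}-\ell_{\nu_2}\|.
\]
By continuity we take the atoms and masses rational. Fix a rational $s>0$ with
\begin{equation}\label{s}
\tfrac12sr\sqrt{K'}<z_\epsilon<\tfrac12s\Delta\sqrt{K/v}.
\end{equation}
\item Let $[a_-,a_+]\subset I$ have rational ends and contain $0$ and the supports of $\nu_1,\nu_2$. By Taylor's
formula there is $M>0$ such that
\begin{equation}\label{f}
|\bar f(a)-a|\le My^2\qquad\hbox{whenever }0\le y\le1,\ \ a_-y\le a\le a_+y.
\end{equation}
\item Take $g\in\F$ with $\bar g''(0)>0$ and a small rational $a_0>0$ in $I$. Rescale $g$ so that
$\bar g''(0)a_0^2=3$. If $a_0$ is small enough, then
\begin{equation}\label{g}
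y^2\le\bar g(a_0y)-\bar g(0)-\bar g'(0)a_0y\le2y^2,\qquad0\le y\le1.
\end{equation}
\item By (\ref{s}) there is an integer $D\ge2$ so large that
\begin{equation}\label{D}
z_*:=\frac{s\sqrt K\,\big(\Delta/2-(9M+1)/D\big)}{\sqrt{v+M^2\|g\|_\infty^2/D}}>z_\epsilon.
\end{equation}
\end{enumerate}

\paragraph{Coordinates.} Given formulas $\varphi_1,\varphi_2$, build their projection games with $\eta=1/D$ and a
common large number $V$ of left vertices. Put $N=DV$, and let $q$ be the least prime with $q\ge N/s^2$. Then
$N/q\to s^2$ as $V\to\infty$. For large $V$ we may regard $\Sigma$ as a subset of the field $\bF_q$, and
$1,\dots,D+D^2$ as distinct elements of it.

The coordinates of a signal are indexed by triples $(u,j,b)$ with $u\le V$, $j\le D+D^2$ and $b\in\bF_q$. The $q$
coordinates with given $(u,j)$ form a \emph{block}. It is a \emph{data block} if $j\le D$ and a \emph{flag block}
otherwise. There are $N$ data blocks, and $S(x)$ denotes the sum of all their entries.

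\paragraph{The polytopes.} Let ${\cal C}$ be the set of polynomials $c(j)=\sigma j^2+\beta j+\beta'$ with
$\sigma\in\Sigma$ and $\beta,\beta'\in\bF_q$. We call probability vectors $\lambda_1,\dots,\lambda_V$ on ${\cal C}$
\emph{admissible for $\varphi$} if there is $w\in W(\varphi)$ such that, for each $u\le V$, the law of $\sigma$ under
$\lambda_u$ is $w_u$. Put
\begin{equation}\label{y}
y_{ujb}=\lambda_u\{c:c(j)=b\}.
\end{equation}
The set $X_\chi$ consists of all $x$ for which there is $\lambda$, admissible for $\varphi_\chi$, such that
\begin{equation}\label{X}
\begin{array}{l}
a_-y_{ujb}\le x_{ujb}\le a_+y_{ujb}\ \hbox{ in data blocks},\qquad x_{ujb}=a_0y_{ujb}\ \hbox{ in flag blocks},\\[3pt]
S(x)\ge Nm_1-V\ \hbox{ if }\chi=1,\qquad S(x)\le Nm_2+V\ \hbox{ if }\chi=2.
\end{array}
\end{equation}
These are linear constraints of polynomial size. The two sets are disjoint, since $D\Delta>2$ by (\ref{D}).

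\subsection{Performance analysis}
Below, $o(1)$ refers to $V\to\infty$ and is uniform over the formulas.

\begin{proposition}\label{pr:test}
For large $V$, if at least one of $\varphi_1,\varphi_2$ is unsatisfiable, then $(X_1,X_2)$ is $K$-testable in
scheme $Q$.
\end{proposition}
For a proof, see Section \ref{pf:test}.

We now define two laws $\widetilde\Pi_1,\widetilde\Pi_2$ of $K'$ observations in scheme $P$. For
$\widetilde\Pi_\chi$, each block of each signal has a single spike at a uniformly random location, and zeros
elsewhere. The height of the spike is drawn from $\nu_\chi$ in a data block, and equals $a_0$ in a flag block. All
these choices are independent. The two laws can be simulated without knowing the formulas.

\begin{proposition}\label{pr:hide}
{\rm(i)} If $\varphi_\chi$ is satisfiable, then $\widetilde\Pi_\chi$ is within total variation $o(1)$ of a mixture of
laws obeying $H_\chi$.

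{\rm(ii)} Every test $\T$ satisfies
$\widetilde\Pi_1\{\T=2\}+\widetilde\Pi_2\{\T=1\}\ge2\,\Erf(\frac12sr\sqrt{K'})-o(1)$.
\end{proposition}
For a proof, see Section \ref{pf:hide}. By (\ref{s}), a test cannot have error close to $\epsilon$ or smaller under both
laws. The law under which a near-optimal procedure does well therefore identifies the satisfiable formula. Section
\ref{pf:main} turns this into a proof of Theorem \ref{th:main}.

\begin{remark}
If both formulas are satisfiable, Proposition \ref{pr:hide} shows that for large $V$ the pair is not $K'$-testable in
scheme $P$. Take $Q=P$ and $\varphi_1$ trivially satisfiable. It follows that approximating the minimax number of
observations within a factor less than $B(P)J(P)$ is NP-hard, by a deterministic reduction.
\end{remark}

\section{Applications}\label{sec:appl}
\subsection{Independent additive noise}
Consider the location scheme with an even density $p$, variance $\Var(p)\le\infty$ and Fisher information $J$. Let
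$x_*^1\in X_1$ and $x_*^2\in X_2$ be closest points, and put
\[
\delta=\tfrac12\|x_*^1-x_*^2\|_2,\qquad h=(x_*^1-x_*^2)/(2\delta),\qquad c_*=\tfrac12h^T(x_*^1+x_*^2).
\]
The \emph{Euclidean separation test} accepts $H_1$ when $\sum_k(h^T\omega^k-c_*)\ge0$. It is the test of \cite{GuJN}
with a linear potential. Building it requires one convex quadratic program, so it is a procedure in our sense.

\begin{proposition}\label{pr:euclid}
If $\Var(p)J<C<\infty$, then the Euclidean separation test is $C$-optimal. Its guarantee holds for all pairs of convex
compact sets.
\end{proposition}
For a proof, see Section \ref{pf:euclid}.

\begin{proposition}\label{pr:BV}
The location scheme is regular and $B(P)=\Var(p)$ in each of the following cases:
\begin{itemize}
\item[\rm(a)] $p(t)\asymp(1+|t|)^{-1-\alpha}$ with $0<\alpha<2$;
\item[\rm(b)] $p(t)\asymp(1+|t|)^{-1-\alpha}$ with $\alpha\ge2$, and the Fourier transform of $p$ has no real zeros;
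\item[\rm(c)] $p$ is a Laplace density.
\end{itemize}
\end{proposition}
Here $\asymp$ means that the ratio is bounded away from $0$ and $\infty$. For a proof, see Section \ref{pf:BV}. The
last two propositions and Corollary \ref{cor:price} give the result announced in the introduction.

\begin{theorem}\label{th:sharp}
Let $p$ be as in Proposition \ref{pr:BV}, with a samplable location scheme. If $\NP\ne\RP$, then for every
$\epsilon\in(0,1/2)$,
\[
\Price(P)=\Var(p)\,J.
\]
If the right-hand side is finite, Euclidean separation is $C$-optimal for every larger $C$. If it is infinite, no
procedure is $C$-optimal for any $C$.
\end{theorem}

\paragraph{Illustration.} Non-Gaussian symmetric stable laws fall under (a). Student laws have positive Fourier
transforms, being Gaussian scale mixtures, so they fall under (a) or (b). With rational parameters, all these laws are
samplable. For Student noise with $d>2$ degrees of freedom, $\Var(p)=d/(d-2)$ and $J=(d+1)/(d+3)$. We obtain:
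\[
\begin{array}{c|c|c|c|c|c}
\hbox{noise}&\hbox{stable, }\alpha<2&\hbox{Student, }d\le2&\hbox{Student, }d=3&\hbox{Student, }d=6&\hbox{Laplace}\\ \hline
\Price&\infty&\infty&2&7/6&2
\end{array}
\]

\subsection{A single observation}
In applications such as the change detection of \cite{GuJN}, there is only one observation, and conservatism is
measured by signal magnitude. Say that a procedure has \emph{performance index} $\theta=\theta(n)$ if, given
$\omega=x+\xi$, it has risk at most $\epsilon$ on every pair that is $1$-testable from $x+\theta\xi$.

\begin{corollary}\label{cor:single}
Under the premise of Theorem \ref{th:sharp}, no procedure has a constant performance index
$\theta<\sqrt{\Var(p)J}$. If $\Var(p)J<\infty$, Euclidean separation has performance index
$\sqrt{\Var(p)J/\epsilon}\,/(1-2\epsilon)$.
\end{corollary}
The first claim is Theorem \ref{th:main} with $K=K'=1$ and $J(Q)=J/\theta^2$. The second is proved in Section
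\ref{pf:euclid}. Thus, when $J<\infty$, a bounded index is achievable exactly when the variance is finite. In case (a)
the loss is almost polynomial in the dimension.

\begin{theorem}\label{th:growth}
Let $p$ be as in case {\rm(a)}, with a samplable location scheme, and let $\gamma\in(0,1)$. If some procedure has
performance index $2^{(\log_2n)^{1-\gamma}}$, then satisfiability can be decided in randomized quasi-polynomial time.
\end{theorem}
For a proof, see Section \ref{pf:growth}. By contrast, for \emph{spherical} Cauchy noise Euclidean separation has index
$1$ \cite{GuJN}, although the coordinates of the noise have the same marginal law.

\subsection{Why good schemes are parameterized by their means}
\begin{corollary}\label{cor:CR}
Let $P$ be samplable. Suppose that $a\mapsto\ell_a$ is twice continuously differentiable as a map into $L^2(P_0)$, with
$\ell_0'\ne0$ and $\ell_0''\ne0$. Assume $\NP\ne\RP$.

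{\rm(i)} If $\Price(P)<\infty$, then $a$ has an estimator in $L^2(P_0)$ that is unbiased on $I$.

{\rm(ii)} If $\Price(P)\le1$, then such an estimator attains the Cram\'er--Rao bound at $a=0$.
\end{corollary}
Indeed, $\F$ now contains all bounded functions, so $P$ is regular and $J(P)=\|\ell_0'\|^2>0$. It remains to combine
Corollary \ref{cor:price} with (\ref{bar}).

The origin can be moved to any rational point of $I$. Recall that one estimator attains the Cram\'er--Rao bound at all
points only in exponential families parameterized by the mean \cite{Wij}.

\paragraph{Example.} Convex hypotheses on Poisson intensities, or on Bernoulli success probabilities, can be tested
efficiently within a constant factor \cite{GJN}. Now let $P_a$ be Poisson with intensity $e^a$, or Bernoulli with logit
$1+a$, where $a\in\bR$. For $T\in L^2(P_0)$, the expectation $\int T\,dP_a$ stays bounded as $a\to-\infty$, so $T$ cannot
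be unbiased. Hence $\Price(P)=\infty$ for convex hypotheses on log-intensities or logits, unless $\NP=\RP$.

\subsection{Scope of the results}
Our lower bounds are worst-case over the hypotheses. They concern the task of building a test from the description of the
sets, and do not preclude better tests for particular sets. If the signal is known to be the same in all observations,
Theorem \ref{th:main} still applies, with the repeated draws of a coordinate treated as one draw. The resulting barrier may,
however, tend to $1$ as the number of repetitions grows. For regular samplable location schemes with $B(P)<\Var(p)$ we obtain
only $B(P)J\le\Price(P)\le\Var(p)J$. The exact value in that case, and the exact growth rate in Theorem \ref{th:growth},
remain open.

\appendix
\section{Proofs}
\subsection{Proof of Proposition \ref{pr:test}}\label{pf:test}
\paragraph{1$^o$. Spikes in data blocks force spikes in flag blocks.} Let $x\in X_\chi$, with associated $\lambda$ and $y$.
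Put $\Gamma=\sum_u\|\lambda_u\|_2^2$. For any set $E$ of indices $j$,
\[
\sum_{j\in E}\sum_by_{ujb}^2=\sum_{c,c'}\lambda_u(c)\lambda_u(c')\,\big|\{j\in E:c(j)=c'(j)\}\big|.
\]
Two distinct polynomials of degree at most $2$ agree in at most two points. Therefore
\begin{equation}\label{coll}
|E|\,\Gamma\le\sum_u\sum_{j\in E}\sum_by_{ujb}^2\le|E|\,\Gamma+2V.
\end{equation}
Since $w_u$ is a marginal of $\lambda_u$, we have $\|\lambda_u\|_2\le\|w_u\|_2$. By (\ref{sound}),
\begin{equation}\label{Gamma}
\varphi_\chi\hbox{ unsatisfiable}\quad\Rightarrow\quad\Gamma\le V/D.
\end{equation}

\paragraph{2$^o$. The detector.} For one observation $\omega$, let
\[
F(\omega)=\sum_{i\ \rm data}f(\omega_i),\qquad
G(\omega)=\sum_{i\ \rm flag}g(\omega_i)-VD^2\big(q\bar g(0)+a_0\bar g'(0)\big).
\]
In every block the numbers $y_{ujb}$ sum to $1$. Hence (\ref{f}), (\ref{g}) and (\ref{coll}) give
\[
|\bE F-S(x)|\le M(D\Gamma+2V),\qquad D^2\Gamma\le\bE G\le2(D^2\Gamma+2V).
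\]
Suppose that $\varphi_2$ is unsatisfiable, and put $\psi=F+(M/D)G$. For $x\in X_1$ the terms with $\Gamma$ cancel:
\[
\bE\psi\ge S(x)-2MV\ge Nm_1-(2M+1)V.
\]
For $x\in X_2$ we use (\ref{Gamma}):
\[
\bE\psi\le S(x)+3MV+2MV+4MV/D\le Nm_2+(9M+1)V.
\]
If instead $\varphi_1$ is unsatisfiable, put $\psi=F-(M/D)G$. The same computation, with the roles exchanged, gives
$\bE\psi\le Nm_2+(2M+1)V$ on $X_2$ and $\bE\psi\ge Nm_1-(9M+1)V$ on $X_1$. In both cases $\bE\psi$ lies on the correct side
of $N(m_1+m_2)/2$, at distance at least $N\big(\Delta/2-(9M+1)/D\big)$.

\paragraph{3$^o$. Fluctuations.} There are $Nq$ data coordinates, and the absolute values of the signal on them sum to at most
$N\max(|a_-|,a_+)$. So their average tends to $0$, uniformly in $x$. The function $a\mapsto\Var_{Q_a}f$ is bounded and
continuous. Consequently $\Var F=Nq(v+o(1))$, uniformly in $x$. Also,
\[
\Var\big((M/D)G\big)\le(M/D)^2\|g\|_\infty^2VD^2q=Nq\,M^2\|g\|_\infty^2/D.
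\]
Accept $H_1$ when $\sum_{k=1}^K\psi(\omega^k)\ge KN(m_1+m_2)/2$. Up to a constant, this statistic is a sum of independent,
uniformly bounded terms. Its variance lies between $KNq(v-o(1))$ and $KNq(v+M^2\|g\|_\infty^2/D+o(1))$. By step 2$^o$, the
Berry--Esseen inequality and $N/q\to s^2$, the risk is at most $\Erf(z_*)+o(1)$. By (\ref{D}), this is less than $\epsilon$ for
large $V$. \qed

\subsection{Proof of Proposition \ref{pr:hide}}\label{pf:hide}
All likelihood ratios are taken with respect to the law of the observations of zero signals. We write $\bE_0$ for expectation
under that law.

\paragraph{1$^o$. A prior on $X_\chi$.} Let $\sigma_1,\dots,\sigma_V$ be the left labels of a labelling that satisfies all edges
of the game of $\varphi_\chi$. Independently for each $u$ and each of the $K'$ signals, draw $\beta,\beta'$ uniformly from $\bF_q$
and put $c(j)=\sigma_uj^2+\beta j+\beta'$. Place the spike of block $(u,j)$ at $c(j)$, and draw the heights as for
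$\widetilde\Pi_\chi$. Let $\Pi_\chi$ be the resulting law of the observations.

Each such signal satisfies the first line of (\ref{X}), with $\lambda_u$ the point mass at $c$. Moreover, $S(x)$ is a sum of $N$
independent bounded variables with mean $m_\chi$, and $\sqrt N=o(V)$. By Chebyshev's inequality, all $K'$ signals lie in $X_\chi$
with probability $1-o(1)$. It remains to compare $\Pi_\chi$ with $\widetilde\Pi_\chi$.

\paragraph{2$^o$. The labels are hidden.} Both laws are products over the $K'V$ pairs consisting of an observation and a vertex
$u$. Fix one pair. Put $\gamma_j=\ell_{\nu_\chi}-1$ for $j\le D$ and $\gamma_j=\ell_{a_0}-1$ for $j>D$, and let
$\kappa_j=\|\gamma_j\|^2$. Under either law, the corresponding factor of the likelihood ratio is
\[
L=\bE_c\prod_j\big(1+\gamma_j(\omega_{u,j,c(j)})\big),
\]
where the locations $c(j)$ are uniform and \emph{pairwise} independent. Let $L,L'$ be two such factors, each coming from either
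law, and let $c,c'$ be independent copies of their location vectors. Since $\bE_0\gamma_j=0$,
\begin{equation}\label{second}
\bE_0[LL']=\sum_E\Prob\{c(j)=c'(j)\ \forall j\in E\}\prod_{j\in E}\kappa_j.
\end{equation}
The probability is $1$ for $E=\emptyset$, is $1/q$ for $|E|=1$, and is at most $1/q^2$ for $|E|\ge2$. As $D$ is fixed,
\[
\bE_0[LL']=1+\kappa/q+O(q^{-2}),\qquad\kappa=\sum_j\kappa_j.
\]
Let ${\cal L}$ and $\widetilde{\cal L}$ be the full likelihood ratios of $\Pi_\chi$ and $\widetilde\Pi_\chi$. Since
$K'V/q\to K's^2/D$, the three quantities $\bE_0{\cal L}^2$, $\bE_0{\cal L}\widetilde{\cal L}$ and $\bE_0\widetilde{\cal L}^2$ have
the same finite limit $\exp(\kappa K's^2/D)$. Thus $\bE_0({\cal L}-\widetilde{\cal L})^2=o(1)$, which proves (i).

\paragraph{3$^o$. The limit experiment.} Under $\widetilde\Pi_1$ and $\widetilde\Pi_2$ the flag blocks have the same law and are
independent of the data blocks, so we discard them. The $K'N$ data blocks are i.i.d. Under $\widetilde\Pi_\chi$, each has
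likelihood ratio $1+Y_\chi$, where
\[
Y_\chi=\frac1q\sum_{b\in\bF_q}\big(\ell_{\nu_\chi}(\omega_b)-1\big).
\]
The variables $\sqrt q\,Y_\chi$ are normalized sums of centred i.i.d.\ square-integrable terms, so their squares are uniformly
integrable. As $K'N/q\to K's^2$, the copies of $Y_\chi$ satisfy Lindeberg's condition. The full likelihood ratios
$\widetilde{\cal L}_\chi$ therefore satisfy, jointly in $\chi$,
\[
\ln\widetilde{\cal L}_\chi=\sum Y_\chi-\tfrac12\sum Y_\chi^2+o_P(1)\ \Longrightarrow\ Z_\chi-\tfrac12\Var Z_\chi .
\]
Here $(Z_1,Z_2)$ is centred Gaussian with $\Var(Z_1-Z_2)=K's^2r^2$. The sum of the two error probabilities of any test is at least
$\bE_0\min(\widetilde{\cal L}_1,\widetilde{\cal L}_2)$. By Fatou's lemma, the lower limit of this quantity is at least
\[
\bE\min_{\chi=1,2}\exp\big(Z_\chi-\tfrac12\Var Z_\chi\big)=2\,\Erf\big(\tfrac12sr\sqrt{K'}\big).
\]
This proves (ii). \qed

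\subsection{Proof of Theorem \ref{th:main}}\label{pf:main}
\paragraph{1$^o$.} Suppose that exactly one of $\varphi_1,\varphi_2$ is satisfiable. We show how to find out which. By (\ref{s}),
there is a constant $\tau>0$ such that $2\,\Erf(\frac12sr\sqrt{K'})\ge2\epsilon+5\tau$. Build $X_1,X_2$ with $V$ larger than a
suitable constant. If one of the sets is empty, which linear programming detects, its formula is unsatisfiable by Proposition
\ref{pr:hide}(i), and we are done.

Otherwise, let $\T$ be the given procedure applied to $(X_1,X_2)$, and put $e_\chi=\widetilde\Pi_\chi\{\T\ne\chi\}$. By Proposition
\ref{pr:test}, the pair is $K$-testable in scheme $Q$, so $\T$ has risk at most $\epsilon$. If $\varphi_\chi$ is the satisfiable
formula, Proposition \ref{pr:hide} gives
\[
e_\chi\le\epsilon+\tau,\qquad e_1+e_2\ge2\epsilon+4\tau.
\]
Hence $e_{3-\chi}\ge e_\chi+2\tau$. The laws $\widetilde\Pi_1,\widetilde\Pi_2$ involve $P_a$ for a fixed finite set of rational $a$.
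So we can simulate them in polynomial time, to the precision that $\T$ reads and within any fixed total variation. Repeated runs of
$\T$ then reveal which of $e_1,e_2$ is smaller, with exponentially small probability of error.

\paragraph{2$^o$.} Let $\varphi$ have exactly one satisfying assignment. For each variable $\zeta$, exactly one of
$\varphi\wedge\zeta$ and $\varphi\wedge\neg\zeta$ is satisfiable. Step 1$^o$ therefore recovers the assignment with high
probability.

Given an arbitrary formula, apply isolation and run this recovery on each formula in the list. Answer ``satisfiable'' only if one
of the recovered assignments is verified to satisfy its formula. This is a polynomial-time algorithm for satisfiability with
one-sided error. Hence $\NP=\RP$. \qed

\subsection{Proofs of Proposition \ref{pr:euclid} and Corollary \ref{cor:single}}\label{pf:euclid}
\paragraph{1$^o$.} We have $h^Tx-c_*\ge\delta$ on $X_1$ and $h^Tx-c_*\le-\delta$ on $X_2$. By symmetry of the noise, the risk of the
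test with $K'$ observations is at most
\begin{equation}\label{risk}
\Prob\Big\{\sum_{k=1}^{K'}h^T\xi^k\ge K'\delta\Big\}.
\end{equation}
Reading polynomially many digits changes the margin $\delta$ by a relative amount of at most $1/(10K')$, which does not affect the
estimates below.

We use two standard facts about i.i.d.\ noise with $J<\infty$ and a shift vector $d$. First, the squared Hellinger distance
$\int(\sqrt{\,\cdot\,}-\sqrt{\,\cdot\,})^2$ between the shifted and unshifted laws is at most $J\|d\|_2^2/4$, so their total variation
distance is at most $\sqrt J\|d\|_2/2$. Second, if $\|d\|_\infty\to0$ and $J\|d\|_2^2\to b^2\in(0,\infty)$, then the log-likelihood
ratio is asymptotically $\N(-b^2/2,b^2)$ under the unshifted law \cite[Section VI.2.1]{HS}. Together they show that for every finite
$b\ge0$, the least average error of a test between the two laws tends to $\Erf(b/2)$.

\paragraph{2$^o$.} Consider any sequence of $K$-testable pairs with $K\to\infty$, in arbitrary dimensions. Apply step 1$^o$ to the
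constant signal sequences $x_*^1$ and $x_*^2$. For them, $\|d\|_2^2=4K\delta^2$ and $\|d\|_\infty\le2\delta$. Along a subsequence on
which $\delta\sqrt{KJ}$ converges to a limit smaller than $z_\epsilon$, the least risk would eventually exceed $\epsilon$. Therefore
$\liminf\delta\sqrt{KJ}\ge z_\epsilon$.

Let $K'=\lceil CK\rceil$. The weights $h_i/\sqrt{K'}$ tend to zero uniformly. By Lindeberg's theorem,
$K'^{-1/2}\sum_kh^T\xi^k$ converges in law to $\N(0,\Var(p))$. So the upper limit of (\ref{risk}) is at most
\[
\Erf\Big(z_\epsilon\sqrt{C/(\Var(p)J)}\Big)<\epsilon.
\]
As the sequence was arbitrary, the required $K_0$ exists. This proves Proposition \ref{pr:euclid}.

\paragraph{3$^o$.} If a pair is $1$-testable from $x+\theta\xi$, the total variation bound gives $1-2\epsilon\le\sqrt J\delta/\theta$.
For the value of $\theta$ in Corollary \ref{cor:single}, this means $\delta^2\ge\Var(p)/\epsilon$. By Chebyshev's inequality and
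symmetry, (\ref{risk}) with $K'=1$ is at most $\epsilon/2$. \qed

\subsection{Proof of Proposition \ref{pr:BV}}\label{pf:BV}
Below, $C$ denotes constants depending only on $p$.

\paragraph{1$^o$. Regularity.} We have $\ell_a\le C(1+|a|)^{1+\alpha}$ in cases (a) and (b). In case (c), normalized to
$p(t)=e^{-|t|}/2$, we have $\ell_a\le e^{|a|}$. Translation is continuous in $L^1$, so these locally uniform bounds make
$a\mapsto\ell_a$ continuous in $L^2(P_0)$. For $g(t)=\cos(\rho t)$ we get $\bar g(a)=\widehat p(\rho)\cos(\rho a)$, and
$\bar g''(0)\ne0$ for small $\rho>0$.

If $\Var(p)<\infty$, then $T(t)=t$ is feasible in (\ref{bar}). It thus suffices to show that no $T$ is feasible in case (a), and that
any feasible $T$ equals $t$ almost everywhere in cases (b) and (c).

\paragraph{2$^o$. Case (a).} Let $\nu$ be uniform on $[R,2R]$, with $R\ge1$. The density $\nu*p$ is at most $1/R$ everywhere, and at most
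$Cp(t)$ for $|t|>4R$. Consequently
\begin{equation}\label{kappa}
\|\ell_\nu-1\|^2\le\int\frac{(\nu*p)^2}{p}\le\frac1R\sup_{|t|\le4R}\frac1{p(t)}+C\le CR^\alpha.
\end{equation}
A feasible $T$ would satisfy $3R/2=\int T(\ell_\nu-1)\,dP_0\le C\|T\|R^{\alpha/2}$ for all $R\ge1$. This is impossible, since $\alpha<2$.

\paragraph{3$^o$. Cases (b) and (c).} Let $T$ be feasible and put $U(t)=T(t)-t$. Then $\int U(t)p(t-a)\,dt=0$ for all $a$.

In case (b), let $\varrho(a)=(1+|a|)^{(1+\alpha)/2}$. We have $\|\ell_a\|^2\le\sup\ell_a\le C\varrho(a)^2$ and $\varrho(a)\ge1+|a|$. Hence
$\int|U(t)|p(t-a)\,dt\le C(1+\|T\|)\varrho(a)$. Also $p\in L^1(\varrho\,da)$, because $(1+\alpha)/2<\alpha$.

We use Wiener's lemma for the convolution algebra $L^1(\varrho\,da)$ with a polynomial weight \cite{RS}. It states that if $p$ and $\phi$
belong to this algebra, $\widehat\phi$ has compact support, and $\widehat p$ does not vanish on that support, then $\phi=k*p$ for some $k$ in
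the algebra. By Fubini's theorem, $\int U\phi=0$ for all Schwartz functions $\phi$ with compactly supported Fourier transform. Such
functions are dense in the Schwartz space. Moreover, $U$ is a tempered distribution, since $\int|U|p<\infty$. Hence $U=0$.

In case (c), every smooth compactly supported $\phi$ equals $(\phi-\phi'')*p$. Again $\int U\phi=0$, and $U=0$. \qed

\subsection{Proof of Theorem \ref{th:growth}}\label{pf:growth}
\paragraph{1$^o$. The polytopes.} Let $\varphi_1,\varphi_2$ have size at most $\mathsf m$. Fix an integer $A>1/\gamma$, and put
$k=\lceil\log_2\mathsf m\rceil^A$ and $R=2^k$. Use the projection games with $\eta=R^{-3}/4$. Let $\kappa\asymp R^\alpha$, $\kappa\ge1$, be an
upper bound on the right-hand side of (\ref{kappa}). Take a common $V\ge\max(\kappa,|\Sigma|)$ and a prime
$q\in[C_0V\kappa,2C_0V\kappa]$, where the constant $C_0\ge4$ is chosen in step 3$^o$.

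Define $y$ by (\ref{y}), now for $j=1,2,3$ only, and put
\[
Y(\varphi)=\{x:\ Ry\le x\le2Ry\ \hbox{ for some }\lambda\hbox{ admissible for }\varphi\},
\]
\[
X_1=Y(\varphi_1)\times\{0\},\qquad X_2=\{0\}\times Y(\varphi_2).
\]
The dimension is $n=6Vq$, and $\log n=O(k\log\mathsf m)=O(k^{1+1/A})$. Since $(1+1/A)(1-\gamma)<1$, the index
$\theta=2^{(\log_2n)^{1-\gamma}}$ satisfies $1\le\theta=R^{o(1)}$ as $\mathsf m\to\infty$.

\paragraph{2$^o$. An unsatisfiable formula makes the pair testable.} Let $\varphi_\chi$ be unsatisfiable and $x\in Y(\varphi_\chi)$. Let
$\mu_u$ be the sum of those $y_{ujb}$, over all $j$ and $b$, that do not exceed $1/R$. For each $j$, fewer than $R$ values $b$ have
$y_{ujb}>1/R$. A polynomial $c$ is determined by $c(1),c(2),c(3)$. So $\lambda_u$ gives mass at least $1-\mu_u$ to a set of at most $R^3$
polynomials, whence $1-\mu_u\le R^{3/2}\|\lambda_u\|_2$. By (\ref{sound}) and the Cauchy--Schwarz inequality, $\sum_u\mu_u\ge V/2$. Therefore
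\[
\sum_i\min(x_i,1)\ge RV/2.
\]
Count the positive entries of $x+\theta\xi$ in the half of the coordinates that carries $Y(\varphi_\chi)$. Under the other hypothesis, the mean
count is $3Vq/2$. Under $H_\chi$ it is larger by
\[
\sum_i\Prob\{0<\xi_i<x_i/\theta\}\ge c_1RV/\theta,
\]
where $c_1>0$ depends only on $p$. The standard deviation of the count is at most $\sqrt{Vq}=O(VR^{\alpha/2})$. Since
$R^{1-\alpha/2}/\theta\to\infty$, Chebyshev's inequality shows that for large $\mathsf m$ the pair is $1$-testable from $x+\theta\xi$.

\paragraph{3$^o$. A satisfiable formula explains pure noise.} Let $\varphi_\chi$ be satisfiable. Place spikes as in step 1$^o$ of Section
\ref{pf:hide}, with independent heights uniform on $[R,2R]$. These signals lie in $X_\chi$. By (\ref{second}) and (\ref{kappa}), the
likelihood ratio of the resulting mixture with respect to pure noise has second moment at most
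\[
\big(1+3\kappa/q+4\kappa^3/q^2\big)^V\le e^{7/C_0}.
\]
Choose $C_0$ so that the total variation distance between the two laws is at most $(1/2-\epsilon)/2$.

\paragraph{4$^o$. The reduction.} Suppose that exactly one formula, $\varphi_\chi$, is satisfiable. An empty polytope identifies the
unsatisfiable formula, as before. Otherwise, by step 2$^o$ the procedure has risk at most $\epsilon$. By step 3$^o$, on pure noise it outputs
$\chi$ with probability at least $1/2+(1/2-\epsilon)/2$. A majority vote over repeated runs finds $\chi$ in quasi-polynomial time. We conclude as
in step 2$^o$ of Section \ref{pf:main}. \qed

\end{document}
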